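\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{;}{a}{}{,}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ln}{\mathbb L_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\RW}{\mathrm{RW}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\SJ}{\mathrm{SJ}}
\newcommand{\epi}{\mathfrak e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\title{A short proof that the dynamical Sepp\"al\"ainen--Johansson model converges to the Brownian web landscape}
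\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ransford, Vet\H o and Vir\'ag proved that the dynamical Sepp\"al\"ainen--Johansson distance and the dynamical random walk web distance converge, jointly at finitely many dynamical times, to the Brownian web landscape and the Brownian web distance.
We give a short proof of this theorem.
It rests on an exact lattice identity: a walk pushed by another walk from distance $m$ lies, on average, exactly $m$ to the right of the walk pushed from distance zero.
This identity takes the place of the dual web, the reflected Brownian motions and the convergence of boundary curves in the earlier proof.
\end{abstract}

\section{Introduction}

The first passage percolation model of \cite{S98} and \cite{J01} has free vertical edges and Bernoulli weights on horizontal edges.
Its limit shape has a flat part and a curved part.
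In the direction where the two meet, the passage time is best understood through a system of coalescing random walks: it counts how often a path has to leave these walks by a step to the right.
Counting such jumps in both directions gives the random walk web distance of \cite{VV26}.

\cite{RVV26} showed that when the weights are updated by Poisson clocks, both distances converge under diffusive scaling, jointly at any finite set of dynamical times.
The limits count switches between paths of the dynamical Brownian web.
The purpose of this note is to give a simpler proof of that result, stated below as Theorem~\ref{thm:main}.

The convergence of the webs themselves is known, and it gives half of the theorem: by compactness, a limit of lattice paths with $k$ jumps makes at most $k$ switches.
The difficulty lies in the converse.
Two walks which approximate touching Brownian paths are only known to come within $o(\sqrt n)$ sites of each other, whereas a jump connects neighbouring sites.

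We remove this gap by a first moment computation in Section~\ref{s:push}.
Fix a walk $X$, and let $Z^m$ follow the web except that it is forced to the right whenever it is at $X+m$.
The path $Z^0$ can be joined from $X$ with one jump.
The path $Z^m$ dominates every walk that starts within distance $m$ of $X$.
Moreover $Z^m\ge Z^0$, and $Z^m-m$ has the same law as $Z^0$.
So the nonnegative difference $Z^m-Z^0$ has mean $m$, and a gap of $o(\sqrt n)$ sites is invisible in the limit.
In Section~\ref{s:conv} we deduce that each switch in the Brownian web is a limit of single jumps, and that both distances converge under every coupling in which the webs do.
As the coupling is arbitrary, the dynamical statement follows at once; see Section~\ref{s:dyn}.
From the literature we use the convergence of the dynamical webs and three standard properties of the Brownian web, all stated in Section~\ref{s:model}.
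We use no earlier convergence theorem for distances.

The closest earlier arguments are the following.
\cite{VV26} describe the boundaries of distance balls by dual paths, identify the continuum boundaries as successively reflected Brownian motions, and prove that the discrete boundaries converge to them.
\cite{RVV26} build on this, adding the joint convergence of the dynamical webs with their duals and a transfer theorem from point targets to half-lines.
\cite{Belair25} avoids duality and covers walks that may cross.
He proves the convergence of paths that follow extreme one-jump boundaries between rational times, again using the description of these boundaries as reflected Brownian motions.
The simplification here is that no limit law of a boundary has to be found.

Several ingredients come from these works.
The path $Z^0$ is a discrete reflected walk as in \cite{VV26}, and restarting paths at a small offset is used in the continuum in \citet[Lemma 8.3]{RVV26} to approximate reflection.
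Capturing a switch by an extreme path over a short rational time interval, with the help of properties (B2) and (B3) below, is close to the approach of \cite{Belair25}.
Our lower bound follows \citet[Section 3]{RVV26}.
Subtracting the offset is the familiar way of turning hard rods into point particles, and comparing the means of ordered random variables is a standard device.

\section{Model and main results}\label{s:model}

\subsection{Sepp\"al\"ainen--Johansson distance}

Attach independent uniform signs $\omega(i,j)$, called \emph{arrows}, to the sites of $\Z^2_\e=\{(i,j)\in\Z^2:i+j\text{ even}\}$.
The second coordinate is time.
A \emph{lattice path} makes steps $(i,j)\to(i\pm1,j+1)$.
The step to $(i-\omega(i,j),j+1)$ is a \emph{jump}, and a \emph{walk} is a lattice path that continues forever without jumps.
By parity, two lattice paths cannot change order without sharing a site.
In particular, walks do not cross.

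For $p,q\in\Z^2_\e$, define
\begin{align*}
D^\RW(p;q)&=\text{the least number of jumps on a lattice path from $p$ to $q$},\\
D^\SJ(p;q)&=\text{the least number of jumps to the right on such a path},
\end{align*}
with the value $\infty$ if there is no path.
The first is the random walk web distance.
The second is the Sepp\"al\"ainen--Johansson passage time in the coordinates $(i,j)\mapsto(i-j,i+j)$, in which vertical edges become free left steps and horizontal edges become right steps of weight $(1-\omega)/2$.

We rescale to the lattice $\Ln=\{(n^{-1/2}i,n^{-1}j):(i,j)\in\Z^2_\e\}$ and interpolate paths linearly.
For $\bullet\in\{\RW,\SJ\}$, put
\begin{equation}\label{defDn}
D^\bullet_n(x,s;y,t)=D^\bullet(n^{1/2}x,ns;n^{1/2}y,nt)\qquad\text{if }(x,s),(y,t)\in\Ln,
\end{equation}
and $D_n^\bullet=\infty$ elsewhere on $\R^4$.
Let $Y_{n,p}$ be the rescaled walk from $p\in\Ln$, and let $Y_n$ be the web of all these walks.
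Note that $Y_n$ determines the arrows.

\subsection{Brownian web distance}

We regard $Y_n$, after closure, and the Brownian web $B$ as random elements of the Polish space $\cH$ of compact sets of paths with the Hausdorff metric, introduced in \cite{FINR04}.
Only paths that start in $\R^2$ will concern us.
In $B$ they are almost surely real-valued.
Convergence to such a path means that the starting times converge and that the paths, extended to the past by a constant, converge uniformly on compact sets.

The following properties hold almost surely.
They go back to \cite{TW98} and \cite{FINR04}; see Theorem 2.3, Theorem 2.11 and Corollary 2.8 in \cite{SSS17}.
\begin{enumerate}[(B1)]
\item Every point of $\R^2$ is the starting point of a path of $B$, and the part of a path after any given time is again in $B$.
Exactly one path $B_q$ starts at each $q\in\Q^2$.
\item If $\gamma\in B$ starts strictly before time $t$, then at most two paths of $B$ start at $(\gamma(t),t)$.
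Only one does if $t$ is rational.
\item If $\gamma_j\to\gamma$ in $B$ and $\gamma$ starts strictly before time $t$, then $\gamma_j(t)=\gamma(t)$ for all large $j$.
\end{enumerate}
Whenever $Y_n\to B$ in $\cH$, the definition of the Hausdorff metric and the compactness of $B$ give the next two statements, also along subsequences.
\begin{enumerate}[(H1)]
\item If $p_n\in\Ln$ and $p_n\to p\in\R^2$, then a subsequence of $Y_{n,p_n}$ converges to a path of $B$ that starts at $p$.
\item Every path of $B$ that starts in $\R^2$ is the limit of a sequence of walks $Y_{n,p_n}$.
\end{enumerate}

A \emph{chain with $k$ switches} from $(x,s)$ to $(y,t)$ consists of paths $\gamma_0,\dots,\gamma_k\in B$ with starting times $s=\theta_0\le\dots\le\theta_k\le t$ such that
\[
\gamma_0(s)=x,\qquad \gamma_i(\theta_i)=\gamma_{i-1}(\theta_i)\quad(1\le i\le k),\qquad \gamma_k(t)=y.
\]
The (lower semicontinuous) \emph{Brownian web distance} $D^\Br(x,s;y,t)$ is the least $k$ for which such a chain exists, and it is $\infty$ if there is none.
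Pieces of zero duration can be dropped, so for $s<t$ a minimal chain has $\theta_0<\dots<\theta_k<t$, as in the definition of \cite{RVV26}.
For $s=t$ the distance is $0$ if $x=y$ and $\infty$ otherwise.
The \emph{Brownian web landscape} is
\begin{equation}\label{defB}
\cB(x,s;y,t)=\min_{z\ge y}D^\Br(x,s;z,t).
\end{equation}
The existence of a chain with $k$ switches whose times and endpoints lie in prescribed compact sets is a closed condition on the web.
This makes the quantities that we define through chains measurable functions of $B$.

\subsection{Dynamical distances}

Let each arrow flip at the rings of its own rate one Poisson clock.
We write $Y_n(\tau)$, $D_n^\RW(\tau)$ and $D_n^\SJ(\tau)$ for the rescaled web and distances built from the arrows at clock time $n^{-1/2}\tau$.
Let $B(\tau)$ be the dynamical Brownian web of \cite{HW09} and \cite{NRS10}, and let $D^\Br(\tau)$ and $\cB(\tau)$ be the distances built from it.
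For each fixed $\tau$, the webs $Y_n(\tau)$ and $B(\tau)$ have the laws of $Y_n$ and $B$.
Our only input about the dynamics, which is also an input of \cite{RVV26}, is \citet[Proposition 3.3]{RS24}: for deterministic $0\le\tau_1<\dots<\tau_\ell$,
\begin{equation}\label{webconv}
\bigl(Y_n(\tau_1),\dots,Y_n(\tau_\ell)\bigr)\Longrightarrow\bigl(B(\tau_1),\dots,B(\tau_\ell)\bigr)
\quad\text{in law on }\cH^\ell.
\end{equation}
(That paper normalizes the dynamical time interval to $[0,1]$.)

\subsection{Results}

A function $f:\R^4\to[0,\infty]$ has epigraph $\epi f=\{(r,h)\in\R^4\times[0,\infty]:h\ge f(r)\}$.
For $r=(p,q)\in\R^2\times\R^2$, let
\[
w(r)=|p-q|e^{-|r|},\qquad \Psi(r,h)=\Bigl(r,\,w(r)\frac h{1+h}\Bigr),\qquad\Psi(r,\infty)=(r,w(r)).
\]
The distance $d_*$ between two closed epigraphs is the Hausdorff distance between their images under $\Psi$.
With this distance they are elements of the compact space $\cE_*$ used in \cite{RVV26}; see \citet[Lemma 7.1]{DV21}.
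Rounding the arguments in \eqref{defDn} to the lattice, instead of using the value $\infty$, moves the epigraphs by $O(n^{-1/2})$ in $d_*$, so that convention leads to the same results.

The following is Theorem 2.12 of \cite{RVV26}.
The case $\ell=1$ contains their Theorem~2.3.

\begin{theorem}\label{thm:main}
Let $0\le\tau_1<\dots<\tau_\ell$ be deterministic.
The dynamical discrete models can be coupled with $(B(\tau_1),\dots,B(\tau_\ell))$ so that almost surely, for all $i=1,\dots,\ell$,
\[
\epi D_n^\RW(\tau_i)\to\epi D^\Br(\tau_i)\quad\text{and}\quad\epi D_n^\SJ(\tau_i)\to\epi\cB(\tau_i)\quad\text{in }\cE_*.
\]
\end{theorem}

We derive it from a statement about a single web.

\begin{theorem}\label{thm:static}
Under any coupling in which $Y_n\to B$ almost surely, we have $\epi D_n^\RW\to\epi D^\Br$ and $\epi D_n^\SJ\to\epi\cB$ in probability in $\cE_*$.
\end{theorem}

\section{Pushed walks}\label{s:push}

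This section contains the probabilistic part of the proof.
We start on the unscaled lattice.
Fix $(x,a)\in\Z^2_\e$ and an integer $b>a$, and let $X$ be the walk from $(x,a)$.
For an even integer $m\ge0$, let $Z^m$ be the lattice path from $(x+m,a)$ that follows the arrows, with one exception: if $a\le u<b$ and $Z^m(u)=X(u)+m$, then $Z^m$ steps to the right at time $u$.
We call this step a \emph{push}.

\begin{lemma}\label{lemma:push}
\begin{enumerate}
\item A walk that is weakly to the left of $X+m$ at some integer time in $[a,b]$ stays weakly to the left of $Z^m$ from then on.
\item For some integer $u\in[a,b)$, the path $Z^0$ agrees from time $u+1$ on with the walk from $(X(u)+1,u+1)$.
\item For all $c\ge a$, we have $Z^m(c)\ge Z^0(c)$ and
\begin{equation}\label{mean}
E\bigl[Z^m(c)-Z^0(c)\bigr]=m.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:push}]
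\begin{enumerate}
\item
The difference $Z^m-X-m$ starts at zero and has increments in $\{-2,0,2\}$.
Before time $b$, the pushes prevent it from decreasing when it is zero.
Hence
\begin{equation}\label{above}
Z^m\ge X+m\quad\text{on }[a,b].
\end{equation}
Since $Z^m$ never jumps to the left, no walk can pass it from left to right.

\item
Take the time $u$ of the last push. There is one, because $Z^0$ is pushed at time $a$.

\item
Let $m>0$.
If $Z^0$ shares a site with $Z^m$ at a time before $b$, then this site is not on $X$ by \eqref{above}.
So $Z^0$ is never pushed while it shares a site with $Z^m$.
It follows the arrow there and cannot pass $Z^m$, which proves the inequality.

Now let $m\ge0$, and consider the pair $(X,Z^m-m)$, which starts at $(x,x)$.
The arrows at time $u$ are independent of the history of the pair up to time $u$, and the first coordinate always makes a fair step.
Suppose that $u<b$.
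If the coordinates are equal, then the second one steps to the right.
If not, then $Z^m(u)>X(u)$ by \eqref{above}, so the two paths read different arrows and the second coordinate makes an independent fair step.
From time $b$ on, the second coordinate makes fair steps.
This description does not involve $m$.
Therefore $Z^m-m$ has the law of $Z^0$, and \eqref{mean} follows.\qedhere
\end{enumerate}
\end{proof}

Next we compare $Z^0$ with the Brownian web.
For rational numbers $x$ and $a<b<c$, let
\begin{equation}\label{defPhi}
\Phi=\sup\bigl\{\gamma(c):\gamma\in B\text{ starts at }(B_{(x,a)}(t),t)\text{ for some }t\in(a,b)\bigr\}.
\end{equation}
This is finite, because the paths of $B$ that start in a compact set form a compact family of real-valued paths.
Choose deterministic lattice approximations $(x_n,a_n)\to(x,a)$ and $b_n\to b$.
For $\eps\ge0$, let $X_n$ and $Z_n^\eps$ be the rescaled paths $X$ and $Z^m$ built from $Y_n$ with these parameters, where $m$ is the least even integer that is at least $\eps\sqrt n$.

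\begin{lemma}\label{lemma:reach}
If $Y_n\to B$ almost surely, then $(\Phi-Z_n^0(c))_+\to0$ in probability.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:reach}]
By (H1) and (B1), $X_n\to B_{(x,a)}$.
Let $\eps>0$, let $\gamma$ be a path in \eqref{defPhi}, and take $Y_{n,p_n}\to\gamma$ by (H2).
For large $n$, the point $p_n$ has its time in $[a_n,b_n]$ and lies to the left of $X_n+\eps$.
Then $Z_n^\eps(c)\ge Y_{n,p_n}(c)$ by the first part of Lemma~\ref{lemma:push}.
Thus $\liminf_n Z_n^\eps(c)\ge\Phi$ almost surely.
For $\delta>0$, the third part of Lemma~\ref{lemma:push} and Markov's inequality give
\[
P\bigl(Z_n^0(c)<\Phi-2\delta\bigr)\le P\bigl(Z_n^\eps(c)<\Phi-\delta\bigr)+\frac{\eps+2n^{-1/2}}\delta.
\]
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Convergence of the distances}\label{s:conv}

In this section we prove Theorem~\ref{thm:static}.
It suffices to find, in any given subsequence, a further subsequence along which the two epigraphs converge almost surely.
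By Lemma~\ref{lemma:reach} and a diagonal argument, we can choose it so that almost surely
\begin{equation}\label{reach}
\liminf_{n\to\infty}Z_n^0(c)\ge\Phi\qquad\text{for all rational $x$ and $a<b<c$},
\end{equation}
and so that the same holds for the webs reflected in the time axis.
From now on $n$ runs along this subsequence, and we fix a realization with these properties for which (B1)--(B3) hold and $Y_n\to B$.
The rest of the argument is deterministic.
We first show that a switch can be imitated with one jump.

\begin{proposition}\label{prop:switch}
Suppose that $Y_{n,p_n}\to\gamma\in B$, where $\gamma$ starts at a point of $\R^2$ at time $s$.
Let $t>s$, and let $\gamma'\in B$ start at $(\gamma(t),t)$.
Then there are $q_n\in\Ln$ such that $Y_{n,q_n}\to\gamma'$ and $D_n^\RW(p_n;q_n)\le1$ for large $n$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:switch}]
By (B2), at most one path other than $\gamma'$ starts at $(\gamma(t),t)$.
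Choose a rational time $c>t$ at which that path, if it exists, differs from $\gamma'$.
After a reflection if necessary, we may assume that
\begin{equation}\label{unique}
\text{$\gamma'$ is the only path of $B$ from $(\gamma(t),t)$ whose value at time $c$ is at least $\gamma'(c)$.}
\end{equation}

Take rational $a,b$ with $s<a<t<b<c$.
By (B2), the only path that starts at $(\gamma(a),a)$ is the restriction of $\gamma$.
Since $B$ is compact, $B_{(x,a)}$ converges to this restriction as $x\uparrow\gamma(a)$ through the rationals.
By (B3), we can therefore fix a rational $x<\gamma(a)$ with $B_{(x,a)}(t)=\gamma(t)$.
For these parameters $\gamma'$ is one of the paths in \eqref{defPhi}, so $\Phi\ge\gamma'(c)$.

Let $u_n\in[a_n,b_n)$ be the rescaled time given by the second part of Lemma~\ref{lemma:push}, and set
\[
q_n=\bigl(Y_{n,p_n}(u_n)+n^{-1/2},\,u_n+n^{-1}\bigr).
\]
This point is one step away from the walk $Y_{n,p_n}$, so $D_n^\RW(p_n;q_n)\le1$.
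As $x<\gamma(a)$, for large $n$ the walk $Y_{n,p_n}$ is weakly to the right of $X_n$ from time $a_n$ on.
Hence the walk from $q_n$ is weakly to the right of the walk from $(X_n(u_n)+n^{-1/2},u_n+n^{-1})$, which is $Z_n^0$.
By \eqref{reach},
\begin{equation}\label{farright}
\liminf_{n\to\infty}Y_{n,q_n}(c)\ge\gamma'(c).
\end{equation}

This construction works with $a$ and $b$ arbitrarily close to $t$.
Letting them tend to $t$ slowly enough as $n\to\infty$, we obtain points $q_n$ one step away from $Y_{n,p_n}$ that satisfy \eqref{farright} and whose times tend to $t$.
Then $q_n\to(\gamma(t),t)$.
By (H1), every subsequence of $Y_{n,q_n}$ has a limit point in $B$ that starts at $(\gamma(t),t)$.
By \eqref{farright} and \eqref{unique}, this limit point is $\gamma'$.
\end{proof}

We use the usual sequential criterion for epigraph convergence, as in \citet[Lemma 4.1]{VV26}.
For completeness, it is proved at the end of the section.

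\begin{lemma}\label{lemma:epi}
Let $f_n,f:\R^4\to[0,\infty]$ with $f_n$ lower semicontinuous.
Suppose that for every $r\in\R^4$,
\begin{enumerate}[(a)]
\item $\liminf_n f_n(r_n)\ge f(r)$ for all sequences $r_n\to r$;
\item $\limsup_n f_n(r_n)\le f(r)$ for some sequence $r_n\to r$.
\end{enumerate}
Then $\epi f$ is closed and $d_*(\epi f_n,\epi f)\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:static}]
We check (a) and (b) for both distances at $r=(x,s;y,t)$.

\medskip
\noindent{\bf Lower bound.}
Let $r_n=(x_n,s_n;y_n,t_n)\to r$.
Suppose that, along a subsequence, there are rescaled lattice paths with $k$ jumps from $(x_n,s_n)$ to some points $(z_n,t_n)$.
Put $p_n^0=(x_n,s_n)$, and let $p_n^i$ be the endpoint of the $i$th jump.
It lies at horizontal distance $2n^{-1/2}$ from the walk started at $p_n^{i-1}$.
Pass to a subsequence on which the time of each $p_n^i$ has a limit $\theta_i$.
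By (H1), along a further subsequence the walks from $p_n^0$ converge to some $\gamma_0\in B$.
Then $p_n^1\to(\gamma_0(\theta_1),\theta_1)$, so (H1) applies to the walks from $p_n^1$, and so on.
We obtain a chain $\gamma_0,\dots,\gamma_k$, and along the final subsequence
\begin{equation}\label{compact}
z_n\to z=\gamma_k(t),\qquad D^\Br(x,s;z,t)\le k.
\end{equation}
If $\liminf_n D_n^\RW(r_n)$ is finite, we apply this to optimal paths with $z_n=y_n$, which gives (a) for $D_n^\RW$.

Suppose next that $D_n^\SJ(r_n)=k$ along a subsequence, and let $\pi_n$ be an optimal path.
Let $\pi_n'$ start at $(x_n,s_n)$ and follow the arrows, except that it copies each jump to the right that $\pi_n$ makes from a common site.
Then $\pi_n'$ has at most $k$ jumps, and $\pi_n$ cannot pass it, so it ends at some $z_n\ge y_n$.
Along a subsequence the number of its jumps is constant.
Now \eqref{compact} holds with $z\ge y$, so $\cB(r)\le k$.
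This gives (a) for $D_n^\SJ$.

\medskip
\noindent{\bf Upper bound.}
Let $D^\Br(r)=k<\infty$, and take a minimal chain $\gamma_0,\dots,\gamma_k$.
Its starting times are strictly increasing.
By (H2), there are walks $Y_{n,p_n^0}\to\gamma_0$.
Applying Proposition~\ref{prop:switch} $k$ times, we find points $p_n^i$ such that, for $i=1,\dots,k$,
\[
Y_{n,p_n^i}\to\gamma_i\qquad\text{and}\qquad D_n^\RW(p_n^{i-1};p_n^i)\le1\text{ for large }n.
\]
Let $q_n$ be the first lattice point on $Y_{n,p_n^k}$ whose time is at least $t$.
Then $(p_n^0;q_n)\to r$, and concatenating paths shows that $D_n^\RW(p_n^0;q_n)\le k$ for large $n$.
This is (b) for $D_n^\RW$.

Finally, let $\cB(r)=k<\infty$, and choose $z\ge y$ with $D^\Br(x,s;z,t)=k$.
We have just constructed lattice paths with at most $k$ jumps whose endpoints tend to $(x,s)$ and $(z,t)$.
Append $\lfloor(z-y)\sqrt n\rfloor$ left steps to the $n$th path.
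These steps are free for $D^\SJ$ and take rescaled time $O(n^{-1/2})$, so the new endpoints tend to $(y,t)$.
This is (b) for $D_n^\SJ$.
When the limiting distance is infinite, (b) holds for any sequence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:epi}]
By (a), every subsequential limit of points of $\epi f_n$ lies in $\epi f$.
By (b), every $(r,h)\in\epi f$ is the limit of the points $(r_n,\max\{h,f_n(r_n)\})\in\epi f_n$.
So $\epi f$ is the set limit of $\epi f_n$, and in particular it is closed.

Suppose that $d_*(\epi f_n,\epi f)>\delta>0$ along a subsequence.
Then one of the two epigraphs has a point $(r_n,h_n)$ whose image under $\Psi$ is farther than $\delta$ from the image of the other.
Both epigraphs contain $(r_n,\infty)$, so $w(r_n)>\delta$ and the $r_n$ are bounded.
Hence $(r_n,h_n)$ has a limit point in $\R^4\times[0,\infty]$.
By the previous paragraph, this point lies in $\epi f$ and is a limit of points of $\epi f_n$.
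This contradicts the continuity of $\Psi$.
\end{proof}

\section{Dynamics}\label{s:dyn}

It remains to apply Theorem~\ref{thm:static} at each dynamical time.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Skorokhod's representation theorem, we may assume that the convergence in \eqref{webconv} is almost sure.
For each $i$, the webs $Y_n(\tau_i)$ and $B(\tau_i)$ then form a coupling to which Theorem~\ref{thm:static} applies.
Consequently
\[
\bigl(Y_n(\tau_i),\epi D_n^\RW(\tau_i),\epi D_n^\SJ(\tau_i)\bigr)_{i=1}^\ell
\to\bigl(B(\tau_i),\epi D^\Br(\tau_i),\epi\cB(\tau_i)\bigr)_{i=1}^\ell
\]
in probability, and hence in law, in the separable space $(\cH\times\cE_*\times\cE_*)^\ell$.
A second application of Skorokhod's theorem makes this convergence almost sure.
The epigraphs are measurable functions of the webs, so in the new coupling they are still the epigraphs of the distances defined by those webs.
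The discrete models at all other dynamical times can be sampled from their conditional laws.
\end{proof}

\section{Open questions}

Theorem~\ref{thm:main} concerns finitely many dynamical times.
We do not address convergence as a c\`adl\`ag process, which is posed as a problem in \cite{RVV26}.
Our proof also relies on the order of nearest neighbour walks, which suggests the following.

\begin{question}
Is there an approximate form of Lemma~\ref{lemma:push} for walks that can cross, and does it lead to an equally short proof of the theorem of \cite{Belair25}?
\end{question}

\end{document}
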